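\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[An explicit formula for the Hamiltonian estimate]
{Layer solutions for fractional Laplacians: an explicit formula for the Hamiltonian estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider increasing solutions, with limits $\pm1$, of $(-\Delta)^s v=f(v)$ in $\R$. Cabr\'e and Sire proved that their extensions to the half-plane satisfy a Hamiltonian identity and a Modica-type estimate. They also showed that the potential must have two wells of equal height, and that the solutions converge to the classical layer as $s\to1$.

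We give a short proof of all these statements, for every $s\in(0,1)$ and every Lipschitz $f$. One change of variables writes the difference between the two sides of the estimate as the integral of an explicit positive kernel against $v'\otimes v'$. This replaces the original maximum principle argument and the degenerate elliptic theory on which it rests.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{problem}
(-\Delta)^s v=f(v)\quad\text{in }\R,
\end{equation}
where $s\in(0,1)$ and
\begin{equation}\label{frac}
(-\Delta)^s v(x)=2s\,c_s\int_0^\infty\frac{2v(x)-v(x+r)-v(x-r)}{r^{1+2s}}\,dr,
\qquad c_s=\frac{4^s\,\Gamma(s+\frac12)}{2\sqrt\pi\,\Gamma(1-s)}.
\end{equation}
This is the usual normalization, for which the Fourier symbol is $|\omega|^{2s}$. Set $a=1-2s$. By the work of Caffarelli and Silvestre \cite{CafS}, equation \eqref{problem} corresponds, up to a constant factor in front of $f$, to the local problem
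\begin{equation}\label{ext}
\begin{cases}
\operatorname{div}(y^a\nabla u)=0&\text{in }\R^2_+=\{(x,y):y>0\},\\
-(1+a)\,y^a u_y=f(u)&\text{on }\{y=0\}.
\end{cases}
\end{equation}
We are interested in \emph{layer solutions}, those for which $v=u(\cdot,0)$ increases from $-1$ to $1$.

Let $G'=-f$. Cabr\'e and Sire \cite{CS1} proved that every layer solution satisfies
\begin{equation}\label{intro}
(1+a)\int_0^y\frac{t^a}{2}\{u_x^2(x,t)-u_y^2(x,t)\}\,dt<G(u(x,0))-G(1)
\quad\text{for }0\le y<\infty,
\end{equation}
with equality for $y=\infty$. This is a nonlocal counterpart of Modica's estimate \cite{M}. The case $s=1/2$ is due to Cabr\'e and Sol\`a-Morales \cite{CSM}. From these facts, \cite{CS1} derives necessary conditions on $G$, shown to be sufficient in \cite{CS2}, and the convergence of layers as $s\to1$.

The proof of \eqref{intro} in \cite{CS1} finds two degenerate elliptic equations for the difference between the two sides, and then rules out a minimum of this difference in the interior and on the boundary. The boundary step depends on the sign of $a$ and needs a weighted Hopf lemma. The argument also relies on the regularity theory for $A_2$ weights, on H\"older estimates for $y^au_y$, and on the decay of the gradient at infinity. The same scheme is applied to periodic solutions in \cite{DG}. The recent paper \cite[Propositions 3.10 and 3.11]{DDV} adapts the Hamiltonian lemmas of \cite{CS1} to continuous $f$ and $C^{2,\beta}$ layers.

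Here we compute the difference instead. We obtain in this way both main theorems on layers of \cite{CS1}, Theorems 2.2 and 2.3 there, including the limit $s\to1$. We need $f$ to be only Lipschitz, rather than $C^{1,\gamma}$ with $\gamma>\max(0,1-2s)$. The separate results of \cite{CS1} on radial solutions are not considered.

\subsection{The Hamiltonian as a quadratic form}
For a Lipschitz increasing function $v$ with limits $\pm1$, and for $x\in\R$, define
\begin{equation}\label{defI}
d\mu_x=v'(x+\xi)\,v'(x+\eta)\,d\xi\,d\eta,
\qquad
I(x)=\iint_{\{\eta<0<\xi\}}\frac{d\mu_x}{(\xi-\eta)^{2s}}.
\end{equation}
Thus $\mu_x$ is a positive measure of mass $4$ on $\R^2$. Our proof consists of two identities. The first holds for layer solutions of \eqref{problem}:
\begin{equation}\label{potential}
G(v(x))-G(1)=c_s\,I(x).
\end{equation}
The second holds for the extension $u$ of $v$ and does not involve $f$. With the constant $p_s$ of the Poisson kernel \eqref{poisson}, for every $y>0$,
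\begin{equation}\label{key}
\int_y^\infty t^a\{u_x^2-u_y^2\}(x,t)\,dt
=p_s^2\iint_{\R^2}\bigg(\int_{y+\xi\eta/y}^{\infty}
\frac{dz}{\big(z^2+(\xi-\eta)^2\big)^{s+\frac12}}\bigg)d\mu_x .
\end{equation}
At $y=0$ the right-hand side becomes $2p_sI(x)$, which gives the Hamiltonian identity. Its positivity is then exactly \eqref{intro}.

Identity \eqref{potential} is the fractional version of one that Alberti and Bellettini \cite{AB} used, in terms of the inverse of $v$, to characterize optimal profiles for integrable kernels. The cancellation that leaves an integral over a quadrant also appears in the nonlocal Noether theorem of Bakker and Scheel \cite{BS}. To our knowledge \eqref{key} is new, although the substitution behind it, $z=t+\xi\eta/t$, is the classical one of Cauchy and Schl\"omilch. For bounds that are uniform in $s$ we combine the differentiated equation with $\int v'=2$, an idea also used in \cite[Section 2]{CGG}.

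\subsection{Outline of the article}
We state the theorems in Section 2. Section 3 has two preliminary lemmas. The identities \eqref{potential} and \eqref{key} are proved in Section 4, and Section 5 treats the limit $s\to1$. The theorems are deduced in Section 6.

\section{Main results: Hamiltonian identity, Modica-type estimate, and necessary conditions}

From now on $f$ is Lipschitz on $[-1,1]$, with a Lipschitz constant $L>0$, and $G'=-f$. All convolutions are in the variable $x$.

\begin{defi}\label{def}
A \emph{profile} is a continuous, strictly increasing function $v$ on $\R$ with $v(\pm\infty)=\pm1$. It is a \emph{layer solution} of \eqref{problem} if it solves the equation in the sense of distributions, that is,
\begin{equation}\label{weak}
(-\Delta)^s(\rho*v)=\rho*f(v)\quad\text{for all }\rho\in C_c^\infty(\R).
\end{equation}
A bounded function $u\in C^2(\R^2_+)$ is a \emph{layer solution} of \eqref{ext} if $\operatorname{div}(y^a\nabla u)=0$ and, for some profile $v=:u(\cdot,0)$,
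\[
u(\cdot,y)\to v\quad\text{and}\quad -(1+a)y^au_y(\cdot,y)\to f(v)
\quad\text{in }\mathcal D'(\R)\text{ as }y\downarrow0 .
\]
\end{defi}

This covers the classical and the weak layer solutions of \cite{CS1}. Indeed, let $u$ be a bounded weak solution of \eqref{ext} and put $m(y)=\int u(x,y)\rho(x)\,dx$. Then $m(0+)=\int v\rho$. Testing with products $\rho(x)\zeta(y)$ shows that $(y^am')'=-y^a\int u\rho''dx$ is integrable near $0$ and that $-(1+a)y^am'\to\int f(v)\rho$. Boundedness of $u$ is a standing assumption in \cite{CS1} too. It is needed, since adding a multiple of $y^{2s}$ to $u$ adds a constant to $f$.

\begin{theorem}\label{nec}
{\rm (i)} If \eqref{problem} has a layer solution for some $s\in(0,1)$, then
\begin{equation}\label{wells}
G'(-1)=G'(1)=0\qquad\text{and}\qquad G>G(-1)=G(1)\ \text{ in }(-1,1).
\end{equation}

{\rm (ii)} Let $s_k\uparrow1$, and let $v_k$ be layer solutions of \eqref{problem} for $s=s_k$, with $v_k(0)=0$. Then $v_k\to\bar v$ in $C^2_{\rm loc}(\R)$, where $\bar v$ is the unique layer solution of $-\bar v''=f(\bar v)$ with $\bar v(0)=0$.
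\end{theorem}

\begin{theorem}\label{mod}
{\rm (i)} Let $a\in(-1,1)$ and let $u$ be a layer solution of \eqref{ext}. For each $x\in\R$, the integral $\int_0^\infty t^a|\nabla u(x,t)|^2dt$ is finite, and
\begin{align}
(1+a)\int_0^\infty\frac{t^a}{2}\{u_x^2-u_y^2\}(x,t)\,dt&=G(u(x,0))-G(1),\label{ham}\\
(1+a)\int_0^y\frac{t^a}{2}\{u_x^2-u_y^2\}(x,t)\,dt&<G(u(x,0))-G(1)
\quad\text{for all }y\ge0.\label{modica}
\end{align}

{\rm (ii)} Let $a_k\downarrow-1$, and let $u_k$ be layer solutions of \eqref{ext} for $a=a_k$, with $u_k(0,0)=0$. Then $u_k(\cdot,0)\to\bar v$ in $C^2_{\rm loc}(\R)$, with $\bar v$ as above. Moreover, for each $x\in\R$,
\begin{align}
(1+a_k)\int_0^\infty\frac{t^{a_k}}{2}(u_k)_x^2(x,t)\,dt&\to\frac12\bar v'(x)^2=G(\bar v(x))-G(1),\label{limx}\\
(1+a_k)\int_0^\infty\frac{t^{a_k}}{2}(u_k)_y^2(x,t)\,dt&\to0.\label{limy}
\end{align}
\end{theorem}

\section{Preliminary results: the Poisson kernel and regularity of layers}

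Apart from the classical maximum principle and the Sobolev embedding $H^{7/4}(\R)\subset C^{1,1/4}(\R)$, we use two standard facts. First, for $t>0$ the function $e^{-t|\omega|^{2s}}$ is the Fourier transform of a probability density $k_t$, that of the symmetric stable law \cite[Chapter XVII]{F}. Second, the Poisson kernel of \cite{CafS},
\begin{equation}\label{poisson}
P_s(x,y)=\frac{p_s\,y^{2s}}{(x^2+y^2)^{s+\frac12}},
\qquad \frac1{p_s}=\int_\R\frac{dz}{(1+z^2)^{s+\frac12}},
\end{equation}
solves $\operatorname{div}(y^a\nabla P_s)=0$ in $\R^2_+$ and is an approximate identity as $y\downarrow0$. Note that
\begin{equation}\label{constants}
\frac{c_s}{1-s}\to1,\qquad p_s\to\frac12,\qquad
\kappa_s:=\frac{c_s}{(1+a)p_s}\to1\qquad\text{as }s\uparrow1 .
\end{equation}

\subsection{The extension}
Let $V$ be Lipschitz with $V'\in L^1(\R)$, and let $U=P_s*V$. Then $U(x,y)=V(-\infty)+\int F\big(\frac{x-q}{y}\big)V'(q)\,dq$, where $F(z)=\int_{-\infty}^zP_s(\cdot,1)$. Differentiation gives
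\begin{equation}\label{grad}
\nabla U(x,y)=p_s\,y^{-a}\int_\R\frac{(y,\xi)}{(y^2+\xi^2)^{s+\frac12}}\,V'(x+\xi)\,d\xi,
\qquad |\nabla U|\le\frac{p_s\|V'\|_1}{y}.
\end{equation}
If $V''$ is also bounded, then
\begin{equation}\label{parts}
(-\Delta)^sV(x)=c_s\int_0^\infty\frac{V'(x-r)-V'(x+r)}{r^{2s}}\,dr
=-\frac{c_s}{p_s}\lim_{y\downarrow0}y^aU_y(x,y).
\end{equation}
The integral converges absolutely, with a bound independent of $x$. The first equality is an integration by parts in \eqref{frac}, and the second follows from \eqref{grad} by dominated convergence.

The next lemma is the correspondence of \cite{CafS} for bounded solutions. We include its proof.

\begin{lem}\label{extension}
Let $u$ be a layer solution of \eqref{ext} and $v=u(\cdot,0)$. Then $u=P_s*v$, and $v$ is a layer solution of $(-\Delta)^sv=\kappa_sf(v)$.
\end{lem}

\begin{proof}
Take $\rho\in C_c^\infty(\R)$, and set $V=\rho*v$ and $U=\rho*u$. Since $U_x$ is bounded and $U(\cdot,y)\to V$ pointwise, $U$ is continuous up to $\{y=0\}$. So $h=U-P_s*V$ is a bounded solution of $\operatorname{div}(y^a\nabla h)=0$ that vanishes continuously on $\{y=0\}$. For $\varepsilon,R>0$, the maximum principle in long rectangles $(-N,N)\times(0,R)$ gives
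\[
|h|\le\|h\|_\infty\Big(\frac yR\Big)^{2s}+\varepsilon\Big(x^2+\frac{R^2-y^2}{1+a}\Big)
\quad\text{for }0<y<R,
\]
because the right-hand side solves the same equation. Letting $\varepsilon\to0$ and then $R\to\infty$, we get $U=P_s*V$. As $\rho$ is arbitrary, $u=P_s*v$. Finally, \eqref{parts} and the boundary condition give $(-\Delta)^sV=\kappa_s\,\rho*f(v)$.
\end{proof}

\subsection{Regularity}
Monotonicity reduces the regularity theory we need to one absorption argument.

\begin{lem}\label{reg}
Every layer solution $v$ of \eqref{problem} is Lipschitz. If $s\ge7/8$, then $\|v\|_{C^{2,1/4}(\R)}\le C$, where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Let $\rho_\varepsilon\ge0$ be a standard mollifier, $w=(\rho_\varepsilon*v)'$ and $g=(\rho_\varepsilon*f(v))'$. Then $w$ and its derivatives are bounded and integrable, $w\ge0$, $\int w=2$, and $(-\Delta)^sw=g$. Since both functions $Lv\pm f(v)$ are nondecreasing, $|g|\le Lw$. Taking Fourier transforms, we see that
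\[
w=k_t*w+\int_0^tk_\tau*g\,d\tau,\qquad\text{and so}\qquad
\|w\|_\infty\le2\|k_t\|_\infty+tL\|w\|_\infty .
\]
The choice $t=1/(2L)$ yields
\[
\|w\|_\infty\le4\|k_t\|_\infty\le\frac2\pi\int_\R e^{-|\omega|^{2s}/(2L)}\,d\omega=:M.
\]
Hence also $\|w\|_2^2\le2M$ and $\|(-\Delta)^sw\|_2^2\le2ML^2$. If $s\ge7/8$, then $M$ is bounded in terms of $L$ alone, and therefore so is the norm of $w$ in $H^{7/4}(\R)\subset C^{1,1/4}(\R)$. Both claims follow as $\varepsilon\to0$.
\end{proof}

\section{Hamiltonian estimates}

We now prove the two identities of the introduction. Recall the definitions \eqref{defI}. For a Lipschitz profile we have $I(x)>0$, because $v'$ has positive mass on each side of $x$.

\subsection{The formula for the potential}

\begin{lem}\label{lempot}
If $v$ is a layer solution of \eqref{problem}, then $G(v(x))-G(1)=c_sI(x)$ for all $x\in\R$, and \eqref{wells} holds.
\end{lem}

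\begin{proof}
After a translation we may take $x=0$. Let $V=\rho_\varepsilon*v$. For $r>0$, shifting the variable in the second term gives
\begin{equation}\label{cancel}
\int_0^\infty V'(\xi)\{V'(\xi-r)-V'(\xi+r)\}\,d\xi=\int_0^rV'(\xi)V'(\xi-r)\,d\xi .
\end{equation}
Multiply by $c_sr^{-2s}$ and integrate in $r$. By \eqref{parts}, \eqref{weak} and Fubini's theorem,
\[
\int_0^\infty V'\,\big(\rho_\varepsilon*f(v)\big)\,d\xi
=c_s\iint_{\{\eta<0<\xi\}}\frac{V'(\xi)V'(\eta)}{(\xi-\eta)^{2s}}\,d\xi\,d\eta .
\]
Let $\varepsilon\to0$. Then $\rho_\varepsilon*f(v)\to f(v)$ uniformly. By Lemma \ref{reg}, $V'\to v'$ in $L^1$ and boundedly almost everywhere. So the left-hand side tends to $\int_0^\infty f(v)v'=G(v(0))-G(1)$. The right-hand side tends to $c_sI(0)$, since the kernel is bounded where $\xi-\eta>1$ and integrable on the remaining triangle. This proves the formula, and with it $G>G(1)$ in $(-1,1)$.

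If we integrate over $\R$ instead of $(0,\infty)$, the left-hand side of \eqref{cancel} vanishes. The same argument then gives $G(-1)-G(1)=0$. Finally, dominated convergence in \eqref{frac} shows that $\rho_\varepsilon*f(v)=(-\Delta)^sV$ tends to $0$ at $\pm\infty$. Thus $f(\pm1)=0$.
\end{proof}

\subsection{The formula for the Hamiltonian}

\begin{lem}\label{lemkey}
Let $v$ be any Lipschitz profile, $u=P_s*v$ and $x\in\R$. Then $\int_0^\infty t^a|\nabla u(x,t)|^2dt<\infty$. The function
\[
T(x,y)=\int_y^\infty t^a\{u_x^2-u_y^2\}(x,t)\,dt
\]
is given by \eqref{key} for $y>0$, and $T(x,0)=2p_sI(x)$. In particular, $T(x,y)>0$ for all $y\ge0$.
\end{lem}

\begin{proof}
Squaring the two components of \eqref{grad}, we find
\begin{equation}\label{square}
t^a\{u_x^2\pm u_y^2\}(x,t)=p_s^2\iint_{\R^2}\frac{t^{2s-1}(t^2\pm\xi\eta)}{D^{s+\frac12}}\,d\mu_x,
\qquad D=(t^2+\xi^2)(t^2+\eta^2).
\end{equation}
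Since $D\ge(t^2+|\xi\eta|)^2$, the integrand is at most $t^{2s-1}(t^2+|\xi\eta|)^{-2s}$ in absolute value. By scaling, the integral of this bound over $t\in(0,\infty)$ is a finite constant times $|\xi\eta|^{-s}$. That function is $\mu_x$-integrable, because $v'\in L^1\cap L^\infty$ and $s<1$. This proves the first claim, and allows us to integrate \eqref{square} first in $t$.

Fix $\xi,\eta\ne0$ and put $z(t)=t+\xi\eta/t$. Then
\[
t^2-\xi\eta=t^2z'(t),\qquad
D=(t^2+\xi\eta)^2+t^2(\xi-\eta)^2=t^2\big(z(t)^2+(\xi-\eta)^2\big).
\]
The powers of $t$ cancel, and we are left with
\[
\frac{t^{2s-1}(t^2-\xi\eta)}{D^{s+\frac12}}
=\frac{z'(t)}{\big(z(t)^2+(\xi-\eta)^2\big)^{s+\frac12}} .
\]
This is an exact derivative in $t$, whether or not $z$ is monotone. Since $z(+\infty)=+\infty$, integration over $(y,\infty)$ gives \eqref{key}.

For $y=0$ the lower limit in $z$ is $z(0+)$. If $\xi\eta>0$, it is $+\infty$ and the inner integral vanishes. If $\xi\eta<0$, it is $-\infty$ and the inner integral equals $|\xi-\eta|^{-2s}/p_s$, by \eqref{poisson}. The two quadrants where $\xi\eta<0$ contribute equally, so $T(x,0)=2p_sI(x)$.
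\end{proof}

\section{The limit $s\to1$ and the classical layer}

We pass to the limit directly in \eqref{potential}. This produces a first order equation, which already determines the limit.

\begin{propo}\label{limit}
Let $s_k\uparrow1$ and $0<\lambda_k\to1$. Let $v_k$ be layer solutions of $(-\Delta)^{s_k}v_k=\lambda_kf(v_k)$ with $v_k(0)=0$. Then $-\bar v''=f(\bar v)$ has a unique layer solution with $\bar v(0)=0$. It satisfies $\bar v'>0$ and
\begin{equation}\label{first}
\tfrac12(\bar v')^2=G(\bar v)-G(1),
\end{equation}
and $v_k\to\bar v$ in $C^2_{\rm loc}(\R)$. Moreover, \eqref{limx} holds for $u_k=P_{s_k}*v_k$ and $a_k=1-2s_k$.
\end{propo}

\begin{proof}
By Lemma \ref{lempot}, \eqref{wells} holds, and so $0<G(z)-G(1)\le\frac L2(1-|z|)^2$ for $|z|<1$. Hence
\[
\Phi(z)=\int_0^z\frac{d\zeta}{\sqrt{2(G(\zeta)-G(1))}}
\]
is an increasing $C^2$ diffeomorphism from $(-1,1)$ onto $\R$. Its inverse $\bar v$ satisfies $\bar v'>0$ and \eqref{first}, and therefore $-\bar v''=f(\bar v)$.

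Any nondecreasing $C^1$ solution $\tilde v:\R\to[-1,1]$ of \eqref{first} with $\tilde v(0)=0$ equals $\bar v$. Indeed, $\Phi(\tilde v(x))=x$ on the interval $\{|\tilde v|<1\}$, which consequently has no finite endpoint. This gives the uniqueness claim, since every layer solution of the second order equation satisfies \eqref{first} by conservation of energy.

By Lemma \ref{reg}, the $v_k$ with $k$ large are bounded in $C^{2,1/4}(\R)$. Drop the index $k$. The region $\xi-\eta>1$ contributes at most $4$ to $I(x)$. On the rest of the quadrant, $v'(x+\xi)v'(x+\eta)=v'(x)^2+O(r)$ with $r=\xi-\eta$. Thus, uniformly in $x$ and $k$,
\[
I(x)=\int_0^1r^{1-2s}\big(v'(x)^2+O(r)\big)\,dr+O(1)=\frac{v'(x)^2}{2(1-s)}+O(1).
\]
Lemma \ref{lempot} and \eqref{constants} now give $G(v_k)-G(1)-\frac12(v_k')^2\to0$. The sequence $v_k$ is precompact in $C^2_{\rm loc}(\R)$, and each of its limit points is a function $\tilde v$ as above. Hence $v_k\to\bar v$.

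Finally, $u_x=P_s*v'$, and so
\[
|u_x(x,t)-v'(x)|\le t\,\|v''\|_\infty\int_\R|z|P_s(z,1)\,dz\le Ct,
\]
uniformly for $s\ge7/8$. Using this for $t\le1$ and the bound in \eqref{grad} for $t\ge1$, we obtain
\[
\int_0^\infty t^au_x^2(x,t)\,dt=\frac{v'(x)^2}{1+a}+O(1).
\]
Multiplying by $(1+a)/2$ gives \eqref{limx}.
\end{proof}

\section{Proof of Theorems \ref{nec} and \ref{mod}}

\begin{proof}[Proof of Theorem \ref{nec}]
Part (i) is contained in Lemma \ref{lempot}. Part (ii) is Proposition \ref{limit} with $\lambda_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
(i) By Lemma \ref{extension}, $u=P_s*v$, where $v$ is a layer solution of \eqref{problem} with nonlinearity $\kappa_sf$. It is Lipschitz by Lemma \ref{reg}. Lemma \ref{lemkey} gives the integrability claim and, together with Lemma \ref{lempot},
\[
G(v(x))-G(1)=\frac{c_s}{\kappa_s}I(x)=(1+a)\,p_sI(x)=\frac{1+a}{2}\,T(x,0).
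\]
This is \eqref{ham}. Consequently, the right-hand side of \eqref{modica} minus its left-hand side equals $\frac{1+a}{2}T(x,y)$, which is positive.

(ii) Apply Proposition \ref{limit} with $\lambda_k=\kappa_{s_k}$, which tends to $1$ by \eqref{constants}. We get the convergence of $u_k(\cdot,0)$ and \eqref{limx}. Subtracting \eqref{ham} from \eqref{limx} gives \eqref{limy}.
\end{proof}

\begin{rema}
In part (i) of both theorems, the Lipschitz continuity of $f$ served only to show that $v$ is Lipschitz. These parts therefore hold for every continuous $f$ when the layer is assumed to be Lipschitz. This includes the $C^{2,\beta}(\R)$ layers considered in \cite{DDV}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AB} G. Alberti and G. Bellettini, \emph{A nonlocal anisotropic model for phase transitions. I. The optimal profile problem}, Math. Ann. 310 (1998), 527--560.

\bibitem{BS} B. Bakker and A. Scheel, \emph{Spatial Hamiltonian identities for nonlocally coupled systems}, Forum Math. Sigma 6 (2018); arXiv:1712.08912.

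\bibitem{CS1} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 23--53; arXiv:1012.0867.

\bibitem{CS2} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: Existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005), 1678--1732.

\bibitem{CafS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CGG} A. Carballeira, D. Galant and J. G\'omez-Serrano, \emph{The energy of fractional Allen--Cahn layers in dimension one}, arXiv:2608.06226.

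\bibitem{DDV} F. De Pas, S. Dipierro and E. Valdinoci, \emph{Reconstructing double-well potentials from transition layers in long-range phase coexistence models}, arXiv:2604.06717.

\bibitem{DG} Z. Du and C. Gui, \emph{Further study on periodic solutions of elliptic equations with a fractional Laplacian}, arXiv:1710.05043.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{M} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\end{thebibliography}

\end{document}
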